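# On the Parameterised Intractability of Monadic Second-Order Logic without Edge Quantification

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known converses of Courcelle's theorem rely on a way of discarding edges: edge set quantifiers, edge colours or closure under sub-graphs. We remove this requirement. We show that a single interpretation in monadic second-order logic, with quantifiers over vertex sets only and without counting, defines a $K\times K$ grid in every $d$-degenerate graph whose tree-width exceeds a fixed polynomial in $d$ and $K$. Neither the formulas nor the exponent depend on $d$.

It follows that $\mathrm{MSO}_1$ model checking is not in XP on any hereditary class of vertex-coloured graphs whose tree-width is not polynomially bounded in $\log n$ and the size of the largest biclique, unless the polynomial-time hierarchy has sub-exponential circuits infinitely often. The same holds for every class whose clique-width reaches $n^\varepsilon$.

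## 1 Introduction

By Courcelle's theorem, properties definable in monadic second-order logic with edge set quantification ($\mathrm{MSO}_2$) are decidable in linear time on graphs of bounded tree-width. Courcelle, Makowsky and Rotics [6] proved the counterpart for bounded clique-width and the logic $\mathrm{MSO}_1$, which quantifies over sets of vertices only.

Kreutzer [17] began the search for converses. He showed that, under density and constructibility conditions, $\mathrm{MSO}_2$ is intractable on classes whose tree-width is not poly-logarithmically bounded and which are closed under vertex and edge colourings. Kreutzer and Tazari [18] replaced colourings by closure under sub-graphs. Ganian et al. [12] treated $\mathrm{MSO}_1$ on vertex-coloured graphs, again for classes closed under sub-graphs.

All three proofs select a sparse, grid-like sub-graph and ignore the remaining edges. This is not possible for $\mathrm{MSO}_1$ on a class which is only *hereditary*, i.e. closed under induced sub-graphs. Induced grids are no substitute, as sparse graphs of large tree-width need not have a large grid as an induced minor [22]. Kreutzer also points out that his theorem fails for $\mathrm{MSO}_1$, with cliques as a counterexample. We show that, on hereditary classes and up to a polynomial, large bicliques account for every such failure.

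For a class $\mathcal C$ of graphs, $\mathrm{MC}(\mathrm{MSO}_1,\mathcal C)$ is the problem of deciding whether a vertex-coloured graph from $\mathcal C$ satisfies a sentence $\varphi$. It is in XP if it can be solved in time $|G|^{f(|\varphi|)}$ for some function $f$. We write $d(G)$ for the degeneracy of $G$ and $b(G)$ for the largest $t$ such that $K_{t,t}$ is a sub-graph of $G$.

**Theorem.** *Let $\mathcal C$ be a class of graphs satisfying one of the following conditions.*

1. *There is no $c$ such that $\mathrm{tw}(G)\le (d(G)\log|G|)^c$ for all $G\in\mathcal C$.*
2. *$\mathcal C$ is hereditary or has bounded VC-dimension, and there is no $c$ such that $\mathrm{tw}(G)\le (b(G)\log|G|)^c$ for all $G\in\mathcal C$.*
3. *For some $\varepsilon>0$, infinitely many $G\in\mathcal C$ have clique-width at least $|G|^\varepsilon$.*

*If $\mathrm{MC}(\mathrm{MSO}_1,\mathcal C)$ is in XP then, for every $\delta>0$, every problem in the polynomial-time hierarchy has circuits of size $2^{m^\delta}$ for infinitely many input lengths $m$. If $\mathcal C$ is rich, this holds for all large $m$.*

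Richness (Definition 7.1) excludes long gaps between the graphs witnessing the condition, as in [12,17,18]. For rich classes the conclusion contradicts the non-uniform exponential-time hypothesis.

Let us give some applications. Part 2 covers every $K_{t,t}$-free class whose tree-width is not poly-logarithmically bounded, with no closure condition on the underlying graphs. Part 1 covers the sub-graph closed classes of [12], since these contain walls of polynomial size in the tree-width. Part 3 is a converse of the theorem of Courcelle, Makowsky and Rotics which assumes nothing about the structure of the class.

The theorem rests on a grid theorem for $\mathrm{MSO}_1$ (Theorem 5.3): *one fixed interpretation defines the $K\times K$ grid in every graph $G$ of tree-width at least $(C\cdot d(G)\cdot K^{10})^{70}$.* We have not optimised the exponents.

**High level description of the proof.** We define the relation "has the same cardinality as" on the subsets of a large ordered set. From this relation a grid is easily obtained.

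In a well-linked set, two subsets have the same size exactly if they are joined by a linkage. The difficulty is that $\mathrm{MSO}_1$ cannot name the edges of a linkage. However, a linkage with a minimal vertex set has a block triangular adjacency matrix, and each block has at most one row per path. Thus the blocks are small, however long the paths are.

A small graph either contains a definable grid or is covered by boundedly many families of pieces with small vertex covers. We reroute a polynomial fraction of the paths so that each piece is used at most once. The edges now used form boundedly many matchings with triangular adjacency matrices, and such matchings are definable. A separate argument supplies the ordered set. Dense graphs are reduced to degenerate ones by sampling.

Let us comment on related work. Courcelle [5] showed that edge set quantifiers can be eliminated on $d$-degenerate graphs, but his formulas grow with $d$. An XP lower bound needs one formula for all $d$, and Parts 2 and 3 use unbounded degeneracy in an essential way. For bounded degree there is an induced grid theorem [15]. The induced Menger theorem of Chudnovsky et al. [3] is polynomial in the maximum degree but exponential in the degeneracy, whereas Lemma 4.4 has no dependence on the maximum degree. Courcelle and Oum [7] define grids in all classes of unbounded clique-width, using a parity predicate and without polynomial bounds. See [8,21] for the qualitative question without parity, known as Seese's conjecture.

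Several ingredients are borrowed. The plan of combining an ordered set with linkages goes back to [17,20]. The blocks are those of Dulmage and Mendelsohn [11], and the matchings are the uniquely restricted matchings of [13]. Section 6 uses sampling in the style of Welzl [23]. Closely related links between logic, neighbourhood complexity and sparsification appear in [9,10].

We fall short of the strongest statement one could hope for, namely that clique-width which is not poly-logarithmically bounded always suffices. Part 3 only reaches the threshold $n^\varepsilon$, because the formulas in Section 6 depend on $\varepsilon$. Also, like [12], we use vertex colours and non-uniform reductions.

**Organisation.** Section 2 fixes notation and states the results we use. Section 3 covers small graphs by narrow pieces, and Section 4 uses these covers to define linkages. The grid theorem is proved in Section 5 and extended to dense graphs in Section 6. Section 7 derives the lower bounds.

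## 2 Monadic Second-Order Logic and Definable Graphs

Graphs are finite and simple, and $|G|$ is the number of vertices. $N[X]$ is the closed neighbourhood of $X$. The *trace* of a vertex $u$ on a set $S$ is $N(u)\cap S$. The *VC-dimension* of a graph is the largest size of a set on which every subset occurs as a trace. To avoid trivial cases we take $d(G)$, $b(G)$ and the VC-dimension to be at least $1$, and we let $\log x:=\max(2,\log_2x)$.

**Definition 2.1.** An *interpretation* is a pair of $\mathrm{MSO}_1$-formulas $\nu(x,\overline P)$ and $\eta(x,y,\overline P)$ with set parameters $\overline P$. It *defines* $H$ in $G$ if, for some value of $\overline P$, the two formulas describe the vertices and edges of a graph isomorphic to $H$.

Below, "definable" means definable with set parameters by formulas of length bounded by an absolute constant. The only exception is Theorem 6.5, where the bound depends on $\varepsilon$. A graph *yields a $K$-grid* if the $K\times K$ grid is definable in it. Each use of this phrase refers to the finitely many interpretations constructed in the corresponding proof. Interpretations can be composed, and finitely many of them can be merged into one by using further parameters as switches. Recall that connectivity is definable, and so is the order along an induced path.

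A set $W$ is *well-linked* if any two subsets of $W$ of the same size $s$ are joined by $s$ disjoint paths. We use the following results.

**Theorem 2.2.**

1. (*Chuzhoy, Tan* [4]) *There is an integer $c_0$ such that every graph of tree-width at least $c_0K^{10}$ has the $K\times K$ grid as a minor.*
2. (*Korhonen, Lokshtanov* [16]) *A graph with $e$ edges which excludes $H$ as an induced minor has a balanced separator of size $O(|H|^2\sqrt{|H|+|E(H)|}\,\sqrt e)$.*
3. (*Alon, Ding, Oporowski, Vertigan* [1]) *A graph of tree-width at most $w\ge1$ and maximum degree at most $\Delta\geq 1$ has a $2$-colouring whose monochromatic components have at most $24w\Delta$ vertices.*
4. (*see* [14]) *A graph of tree-width $k$ has a well-linked set of size at least $k/4$.*
5. (*Rao* [19]) *Suppose $V(G)$ is the set of leaves of a rooted binary tree such that, for the set $X$ of leaves below any node, the vertices of $X$ have at most $s$ distinct traces on $V(G)\setminus X$. Then $G$ has clique-width at most $2s$.*

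Throughout, $K\ge2$ and $d\ge1$ are integers, and
$$\kappa:=c_0K^{10},\qquad \lambda:=C\,d\,K^{10},\qquad \Lambda:=\lambda^{15},$$
where $C$ is a sufficiently large absolute integer constant.

Let $H'$ be a graph on a subset of $V(H)$. We say that its edges are *named* in $H$ if there are boundedly many definable partial maps from vertices of $H$ to pairs of vertices, whose images together are $E(H')$.

**Lemma 2.3.** *$H$ yields a $K$-grid in each of the following cases.*

1. *$H$ has the $K\times K$ grid as an induced minor.*
2. *There is a graph $H'$ of tree-width at least $\kappa$ whose edges are named in $H$.*

*Proof.* For 1, colour the branch sets like a chessboard and mark one vertex in each. The branch sets are the components of the two colour classes, so their adjacency is definable. For 2, every sub-graph of $H'$ is definable by selecting names. By Theorem 2.2(1), some sub-graph has the grid as an induced minor. □

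The next lemma is the standard encoding of computation tables; see [17, Lemma 2.3].

**Lemma 2.4.** *For every language $L$ in the polynomial-time hierarchy there are an integer $a$ and an $\mathrm{MSO}_1$-sentence $\varphi_L$ with the following property. Let $w$ be a word of length $m$ and let $K\ge m^a$. The $K\times K$ grid, with its top row and left column marked and with $w$ written at the start of the top row, satisfies $\varphi_L$ if, and only if, $w\in L$.*

## 3 Narrow Pieces in Small Graphs

We first show that small definable sets cannot overlap in a dense pattern unless there is a grid.

**Lemma 3.1.** *Let $(E_y)_{y\in V(H)}$ be a definable family of subsets of $X\subseteq V(H)$, each of size at most $D\geq1$. Let $J$ be the graph on $X$ in which two vertices are adjacent if they lie in a common $E_y$. Then $H$ yields a $K$-grid, or every sub-graph of $J$ with $s$ vertices has at most $4D\kappa s$ edges.*

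*Proof.* By restricting the family, it suffices to bound $|E(J)|$. Choose $X'\subseteq X$ by taking each vertex independently with probability $p:=1/(2D)$. Let $H'$ be the graph on $X'$ whose edges are the sets $E_y\cap X'$ of size two. Every edge of $J$ is an edge of $H'$ with probability at least $p^2(1-Dp)=p^2/2$.

The edges of $H'$ are named. So we may assume that $H'$ always has tree-width less than $\kappa$, and hence at most $\kappa|X'|$ edges. Taking expectations gives $|E(J)|\,p^2/2\le\kappa p|X|$. □

For $X,Y\subseteq V(H)$ let $H\langle X,Y\rangle$ be the graph formed by the edges of $H$ with one end in $X$ and the other in $Y$. Put $c:=53\cdot64$.

**Lemma 3.2** (covering lemma). *Let $H$ be $2d$-degenerate with $|H|\le\lambda^{52}$. Then $H$ yields a $K$-grid, or there are pairs $(X_j,Y_j)$, $1\le j\le c$, of vertex sets such that*

- *every edge of $H$ belongs to some $H\langle X_j,Y_j\rangle$, and*
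- *every component of $H\langle X_j,Y_j\rangle$ contains at most $\Lambda$ vertices of $X_j$.*

*Proof.* Assume that none of the constructions below yields a grid. We construct sets $V(H)=V_1\supseteq V_2\supseteq\cdots$ such that every vertex outside $V_i$ has at most $4d$ neighbours in $V_i$.

Given $V_i$, let $G_i$ be the graph on $V_i$ in which two vertices are adjacent if they are adjacent in $H$ or have a common neighbour outside $V_i$. By Lemma 3.1, $G_i$ has at most $(2d+16d\kappa)|V_i|\le18d\kappa|V_i|$ edges. So the set of vertices of degree more than $\lambda^2$ in $G_i$ has size $s\le36d\kappa|V_i|/\lambda^2$.

Starting from this set, repeatedly add a vertex of $V_i$ with more than $4d$ $H$-neighbours in the current set. Let $V_{i+1}$ be the result. If $t$ vertices are added, then degeneracy gives $4dt\le2d(s+t)$, so $t\le s$. Hence $|V_{i+1}|\le|V_i|/\lambda$, and $V_{54}=\emptyset$.

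Let $L_i:=V_i\setminus V_{i+1}$. Let $J_i$ be the graph on $L_i$ in which two vertices are adjacent if they are adjacent in $H$ or have a common neighbour outside $V_{i+1}$. Such vertices are at distance at most two in $G_i[L_i]$. Thus $J_i$ has maximum degree at most $\lambda^4$.

The graph $J_i$ is definable, so by Lemma 2.3 it excludes the $K\times K$ grid as an induced minor. By Theorem 2.2(2), each induced sub-graph of $J_i$ with $s$ vertices has a balanced separator of size $O(K^5\lambda^2\sqrt s)$. Separating recursively, it has tree-width $O(K^5\lambda^2\sqrt s)$, which is at most $\lambda^3\sqrt s/24$. By Theorem 2.2(3), it has a $2$-colouring with monochromatic components of size at most $\lambda^7\sqrt s$.

Apply this to $J_i$, then to each monochromatic component, and so on, for six rounds. Each round replaces a size bound $\lambda^e$ by $\lambda^{7+e/2}$, and six rounds take $e=52$ below $15$. So $J_i$ has a $64$-colouring with monochromatic components of size at most $\Lambda$.

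For each $i\le53$ and each colour class $X\subseteq L_i$, take the pair $(X,Y)$ with $Y:=V(H)\setminus V_{i+1}$. An edge of $H$ is covered by a pair belonging to the largest $i$ for which it has an end in $L_i$. On any path in $H\langle X,Y\rangle$, consecutive vertices from $X$ are adjacent or have a common neighbour in $Y$. So the $X$-vertices of a component lie in one component of $J_i[X]$. □

**Corollary 3.3.** *If $H$ is $2d$-degenerate, $|H|\le\lambda^{52}$ and $\mathrm{tw}(H)\ge\lambda^{17}-1$, then $H$ yields a $K$-grid.*

*Proof.* Take pairs as in Lemma 3.2. Choose a representative in each component of $H\langle X_j,Y_j\rangle$, and let $f_j(v)$ be the representative of the component containing $v$. Let $H'$ be the graph on $V(H)$ with the edges $vf_j(v)$, for $v\ne f_j(v)$. These edges are named, so we may assume that $H'$ has a tree-decomposition with bags of size at most $\kappa$.

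For each $j$, add to each bag containing a representative the $X_j$-vertices of its component. The bags containing a vertex $x$ still form a subtree, since each $f_j(x)$ is equal or adjacent to $x$ in $H'$. An edge $xy$ with $x\in X_j$ and $y\in Y_j$ lies in any bag that contained $y$ and $f_j(y)$. We obtain a tree-decomposition of $H$ with bags of size at most $\kappa(1+c\Lambda)<\lambda^{17}$, a contradiction. □

## 4 Defining Linkages

In this section $G$ is a $d$-degenerate graph of arbitrary size.

**Definition 4.1.** A pair $(U,Y)$ of vertex sets, not necessarily disjoint, is *triangular* if there are enumerations $u_1,\dots,u_r$ of $U$ and $y_1,\dots,y_r$ of $Y$ such that $u_i$ is adjacent to $y_i$, and to no $y_j$ with $j>i$.

Reversing the enumerations shows that $(Y,U)$ is then triangular as well.

**Lemma 4.2.** *There is a formula $\beta(u,y,U,Y)$ which defines the bijection $u_i\mapsto y_i$ for every triangular pair.*

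*Proof.* Let $\beta$ say that $u\in U$, that $y\in Y$ is adjacent to $u$, and that there is a set $Y'\subseteq Y$ containing $y$ in which no vertex of $U\setminus\{u\}$ has exactly one neighbour.

Let $u=u_i$. If $j$ is the least index occurring in a set $Y'$, then $u_j$ has exactly one neighbour in $Y'$. So a witness $Y'$ contains no $y_j$ with $j<i$, and $y_i$ is the only possible value of $y$.

Conversely, draw an arc from $j$ to $j'\ne j$ if $u_j$ is adjacent to $y_{j'}$. Let $Y'$ consist of all $y_j$ such that $i$ is reachable from $j$. For $j\ne i$, the vertex $u_j$ has at least two neighbours in $Y'$ if $y_j\in Y'$, and none otherwise. So $Y'$ is a witness for $y_i$. □

Write $\mathbf 1_X$ for the characteristic function of $X$. We call a pair $(A,B)$ *balanced* if there are $4c$ pairs $(U^h,Y^h)$, on each of which $\beta$ defines a bijection, such that
$$\mathbf 1_A-\mathbf 1_B=\sum_{h=1}^{4c}\bigl(\mathbf 1_{U^h}-\mathbf 1_{Y^h}\bigr).$$
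Being balanced is expressed by a fixed $\mathrm{MSO}_1$-formula, and it implies $|A|=|B|$.

Let $A$ and $B$ be disjoint sets of the same size. An *$A$–$B$ linkage* is a set of $|A|$ disjoint $A$–$B$ paths. If $Z$ is its vertex set, then moving one step towards $B$ is a bijection $s:Z\setminus B\to Z\setminus A$.

**Lemma 4.3.** *If the linkage is chosen with $|Z|$ minimum, then $Z\setminus B$ has a partition $U_1,\dots,U_r$ such that*

1. *each $U_i$ contains at most one vertex of each path, and*
2. *no vertex of $U_i$ is adjacent to a vertex of $s(U_j)$ for $j>i$.*

*Proof.* Form a digraph on $Z\setminus B$ with an arc from $u$ to $u'\ne u$ if $u$ is adjacent or equal to $s(u')$. Call the arc *backward* if $u=s(u')$.

Suppose a backward arc lies on a directed cycle. Put $s'(u):=s(u')$ for each arc $(u,u')$ of the cycle, and $s':=s$ elsewhere. Then $s'$ is a bijection from $Z\setminus B$ to $Z\setminus A$ which maps each vertex to itself or to a neighbour, and it has a fixed point. Iterating $s'$ from the vertices of $A$ gives an $A$–$B$ linkage inside $Z$. By injectivity this linkage avoids the fixed point, contradicting the minimality of $Z$.

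Let $U_1,\dots,U_r$ be the strong components, ordered so that no arc leads to a larger index. This gives 2. Two vertices on the same path are joined by a sequence of backward arcs. As no backward arc lies on a cycle, they are in different strong components, which gives 1. □

**Lemma 4.4** (linking lemma). *Suppose $G$ has an $A$–$B$ linkage. Let $A$ be partitioned into $A_1,\dots,A_t$ and $B$ into $B_1,\dots,B_t$, where all parts have size $\Lambda$ and $2t\Lambda\le\lambda^{52}$. Then $G$ yields a $K$-grid, or there is a balanced pair $(A',B')$ such that $A'$ consists of one vertex from each $A_h$ and $B'$ of one vertex from each $B_h$.*

*Proof.* Take a linkage and a partition as in Lemma 4.3. The sets $U_i$ and $s(U_i)$ are disjoint. Let $H_i$ be the bipartite graph on these two sets formed by the edges of $G$ between them. It is definable and has at most $2t\Lambda$ vertices, so we may assume that Lemma 3.2 provides pairs $(X_j,Y_j)$ for it.

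Each pair gives two *induced* sub-graphs of $H_i$. One has sides $X_j\cap U_i$ and $Y_j\cap s(U_i)$, and the other has sides $Y_j\cap U_i$ and $X_j\cap s(U_i)$. Number these sub-graphs from $1$ to $2c$. We call their components *pieces*, and the number of the sub-graph is the *type* of the piece.

Every edge of $H_i$ lies in a piece, and every piece has a vertex cover of size at most $\Lambda$. For $u\in U_i$, choose a piece $P(u)$ of $H_i$ containing the edge $u\,s(u)$. These edges form a matching in $H_i$, so each piece is chosen at most $\Lambda$ times.

*Rerouting.* Consider a network whose inner nodes are the vertices of $Z$, the pieces, and the parts $A_h$ and $B_h$, all of capacity one. Its arcs lead

- from the source to each $A_h$, and from $A_h$ to its elements,
- from each $u\in Z\setminus B$ to $P(u)$, and from $P(u)$ to $s(u)$,
- from the elements of each $B_h$ to $B_h$, and from $B_h$ to the sink.

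Sending $1/\Lambda$ along each path of the linkage gives a feasible flow of value $t$. By integrality there are $t$ internally disjoint paths from the source to the sink. Let $A'$ and $B'$ be the sets of their first and last vertices in $Z$. These sets contain one vertex from each $A_h$ and each $B_h$, respectively.

A piece $P$ of $H_i$ used by these paths is entered from some $u_P\in U_i$ and left towards some $y_P\in s(U_i)$. Both vertices lie in $P$. Summing over the used pieces,
$$\mathbf 1_{A'}-\mathbf 1_{B'}=\sum_P\bigl(\mathbf 1_{\{u_P\}}-\mathbf 1_{\{y_P\}}\bigr).$$

*Triangular pairs.* In each used piece choose a shortest path
$$u_P=u_1,\ y_1,\ u_2,\ y_2,\ \dots,\ u_q,\ y_q=y_P.$$
This path is induced in $H_i$. Call the pairs $(u_h,y_h)$ *forward* and the pairs $(u_{h+1},y_h)$ *reverse*.

Fix a type. List all forward pairs in used pieces of this type by increasing $i$, then piece by piece, and then by increasing $h$. The first entry of a pair is not adjacent to the second entry of any later pair:

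- for different $i$, by Lemma 4.3(2);
- for different pieces of $H_i$, because they are components of one induced sub-graph of $H_i$;
- within a piece, because the path is induced.

So the first and second entries form a triangular pair $(U^+,Y^+)$. Listing the reverse pairs in the same way, but by decreasing $h$, gives a triangular pair $(U^-,Y^-)$.

The pieces of this type contribute $(\mathbf 1_{U^+}-\mathbf 1_{Y^+})+(\mathbf 1_{Y^-}-\mathbf 1_{U^-})$ to the sum above. There are $2c$ types, so $(A',B')$ is balanced by Lemma 4.2. □

## 5 Defining Grids in Degenerate Graphs

Let $G$ be $d$-degenerate with $\mathrm{tw}(G)\ge\lambda^{70}$. Fix a well-linked set $W$ with $|W|\ge\lambda^{70}/4$. For $X\subseteq V(G)$, let $\rho(X)$ be the maximum number of disjoint $X$–$W$ paths. By Menger's theorem, this is also the minimum size of an $X$–$W$ separator. The function $\rho$ is the rank function of a matroid, namely a gammoid. We call $X$ *free* if $\rho(X)=|X|$.

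**Lemma 5.1.** *If $\rho(X),\rho(Y)>2\rho(F)$, then $G-F$ contains an $X$–$Y$ path. In particular, every $X$–$Y$ separator has at least $\frac12\min(\rho(X),\rho(Y))$ vertices.*

*Proof.* Let $T$ be an $F$–$W$ separator of size $\rho(F)$. More than $|T|$ vertices of $W$ are reachable from $X$ in $G-T$, and likewise from $Y$. As $W$ is well-linked, some path between these two subsets of $W$ avoids $T$. Hence one component of $G-T$ meets $X$, $Y$ and $W$. Since it meets $W$, it avoids $F$. The second claim follows from $\rho(F)\le|F|$. □

**Lemma 5.2.** *$G$ yields a $K$-grid, or it has a free set of size $\lambda^{16}$ with a definable linear order.*

*Proof.* Assume there is no such free set. Put $a:=\lambda^{17}$.

*Claim.* Every induced path $Q$ has a set $Z(Q)\subseteq V(Q)$ with $|Z(Q)|<a$ and $\rho(N[Q-Z(Q)])<a$.

Choose a maximal family of pairs $(v_i,x_i)$ such that the $v_i\in V(Q)$ are distinct, $x_i\in N[v_i]$, and the $x_i$ are distinct and form a free set. Suppose there are fewer than $a$ pairs, and let $Z(Q)$ be the set of the $v_i$. By maximality, $N[Q-Z(Q)]$ lies in the span of the $x_i$, as required.

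Now suppose there are at least $a$ pairs. If $2d+2$ of the $x_i$ had the same set $N[x_i]\cap V(Q)$, each of them would be equal or adjacent to each of the corresponding $2d+2$ vertices $v_i$. This gives a sub-graph $K_{d+1,d+1}$, which is impossible. So we find $\lambda^{16}\le a/(2d+1)$ of the $x_i$ for which the sets $N[x_i]\cap V(Q)$ are distinct. Comparing these sets lexicographically along $Q$ defines a linear order on a free set, contrary to our assumption. This proves the claim.

Call a vertex $z$ *heavy* if $\rho(N[z])\ge\lambda^{52}$.

*Case 1: there are fewer than $a$ heavy vertices.* Let $G'$ be obtained by deleting them. By Gyárfás' path argument (see [2]), $G'$ has an induced path $Q$ such that each component of $G'-N[Q]$ contains at most half of $W$.

We recall the construction. Let $C_i$ be the component of $G'-N[v_1,\dots,v_i]$ containing more than half of $W$, and stop when there is none. Choose $v_1\in C_0$, and choose $v_{i+1}\in C_{i-1}\cap N(v_i)$ with a neighbour in $C_i$.

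Let $F$ consist of $N[Q]$ and the heavy vertices. By the claim,
$$\rho(F)\le a+a+a\lambda^{52}<|W|/4.$$
Let $T$ be a minimum $F$–$W$ separator. Every component of $G-T$ meeting $W$ avoids $F$, and so contains at most half of $W$. As $|T|<|W|/4$, these components can be split into two groups, each containing at least $|W|/4$ vertices of $W$. This contradicts well-linkedness.

*Case 2: there are heavy vertices $z_1,\dots,z_a$.* We choose paths $Q_{ij}$, for $i<j$, one after the other. At each step, let $F$ be the union of $\{z_1,\dots,z_a\}$ and the sets $Z(Q)\cup N[Q-Z(Q)]$ for the paths $Q$ chosen so far. Then
$$\rho(F)\le a+2a\tbinom a2\le\lambda^{51}.$$
By Lemma 5.1 we can let $Q_{ij}$ be a shortest $N(z_i)$–$N(z_j)$ path in $G-F$. Together with the $z_i$, these paths form a sub-division of $K_a$.

Call the components of the graphs $Q_{ij}-Z(Q_{ij})$ *segments*. By construction no edge of $G$ joins two segments. So the segments are the components of the sub-graph induced by their union.

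Let $H$ be the sub-graph of $G$ induced by the $z_i$, the sets $Z(Q_{ij})$ and the ends of the segments. Add to $H$ an edge between the two ends of each segment with more than two vertices. Then $H$ is definable in $G$. It is $(d+1)$-degenerate and has at most $a+3a\binom a2\le\lambda^{52}$ vertices. It still contains a sub-division of $K_a$, so Corollary 3.3 yields a $K$-grid. □

We are now ready to prove the grid theorem.

**Theorem 5.3.** *There are an interpretation $\Theta$ and a constant $C$ such that, for all $K\ge2$ and $d\ge1$, $\Theta$ defines the $K\times K$ grid in every $d$-degenerate graph of tree-width at least $(CdK^{10})^{70}$.*

*Proof.* By Lemma 5.2 we may assume that $G$ has a definably ordered free set of size $\lambda^{16}$. Cut an initial part of it into consecutive blocks $S_1,\dots,S_{K^2}$ of size $2\Lambda$. Marking the first element of each block makes the blocks and their order definable. We identify the index $i$ with the first element of $S_i$.

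Let $I$ and $J$ be disjoint sets of $t$ indices each. We claim that there is a linkage with $\Lambda$ paths starting in each $S_i$, $i\in I$, and $\Lambda$ paths ending in each $S_j$, $j\in J$.

For each of these $2t$ blocks, add $\Lambda$ new vertices adjacent to the whole block. Consider a minimal set separating the new vertices for $I$ from those for $J$. For each block it contains all or none of the new vertices. Suppose it contains those of $\alpha$ blocks in $I$ and $\alpha'$ blocks in $J$. Its vertices in $G$ separate the remaining blocks in $I$ from the remaining blocks in $J$. By Lemma 5.1 it therefore has size at least
$$(\alpha+\alpha')\Lambda+\Lambda\min(t-\alpha,\,t-\alpha')\ge t\Lambda .$$
The claim follows from Menger's theorem.

By Lemma 4.4 we may now assume that, for all such $I$ and $J$, there is a balanced pair consisting of a transversal of $(S_i)_{i\in I}$ and a transversal of $(S_j)_{j\in J}$. Conversely, such a pair can only exist if $|I|=|J|$. Applying this test to $I\setminus J$ and $J\setminus I$ defines the relation $|I|=|J|$ on arbitrary subsets of $\{1,\dots,K^2\}$.

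Take the set $I_0:=\{1,\dots,K\}$ and the set of multiples of $K$ as parameters. Join $i$ to $i+1$ unless $i$ is a multiple of $K$. Join $i$ to $j>i$ if the interval $(i,j]$ has the same size as $I_0$. This is the $K\times K$ grid. □

## 6 Defining Grids in Dense Graphs

Let $G$ have $n\ge2$ vertices. Let $\pi(S)$ be the number of distinct traces on $S$, and let $\pi(s)$ be the maximum of $\pi(S)$ over all sets of size at most $s$. Two vertices *differ* on the vertices adjacent to exactly one of them.

**Lemma 6.1.** *For $X\subseteq V(G)$ and $q\ge1$ there is a set $S\subseteq X$ with $|S|\le|X|/q$ such that any two vertices with the same trace on $S$ differ on at most $6q\ln n$ vertices of $X$.*

*Proof.* Take each vertex of $X$ with probability $1/(2q)$. The size bound fails with probability at most $1/2$. The second condition fails with probability at most $\binom n2n^{-3}<1/2$. □

**Lemma 6.2.** *Let two definable equivalence relations on $V(G)$ have $t_1$ and $t_2$ classes, and let their intersection have $t$ classes. Then $G$ yields a $K$-grid or $t\le3\kappa(t_1+t_2)$.*

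*Proof.* Choose representatives, and let $r_1(u)$ and $r_2(u)$ represent the two classes of $u$. The graph with the edges $r_1(u)r_2(u)$, loops omitted, has at most $t_1+t_2$ vertices and at least $(t-t_1)/2$ edges. Its edges are named. Unless Lemma 2.3 applies, it has at most $\kappa(t_1+t_2)$ edges. □

**Lemma 6.3.** *Unless $G$ yields a $K$-grid, $\pi(S)\le\mu|S|$ for all non-empty $S$, where $\mu\le\kappa^{O(\log(\kappa\log n))}$. If $G$ has VC-dimension at most $v$, then also $\mu\le(\kappa\log n)^{O(v)}$.*

*Proof.* Assume that no grid arises below. Put $D:=\lceil36\kappa\ln n\rceil$, $D':=8D\kappa+1$ and $\mu:=18\kappa\,\pi(D')^2$.

We first bound $\mu$. Splitting a set into halves, Lemma 6.2 gives $\pi(s)\le6\kappa\,\pi(\lceil s/2\rceil)$. Hence $\pi(s)\le2(6\kappa)^{\lceil\log_2s\rceil}$. If the VC-dimension is at most $v$, then $\pi(s)\le(s+1)^v$ by the Sauer–Shelah lemma. Taking $s=D'$ gives both bounds.

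We prove $\pi(S)\le\mu|S|$ by induction on $|S|$. Apply Lemma 6.1 to $S$ with $q=6\kappa$ to obtain $S_1\subseteq S$. Choose a representative for each trace on $S_1$. Let $E_u$ be the set of vertices of $S$ on which $u$ differs from its representative. This is a definable family of sets of size at most $D$.

Each $E_u$ is a clique in the graph $J$ of Lemma 3.1, and $J$ is $8D\kappa$-degenerate. Fix a degeneracy order of $J$. A non-empty $E_u$ is contained in the set formed by its first vertex and the later $J$-neighbours of that vertex. There are at most $|S|$ such sets, each of size at most $D'$. Inside such a set, $E_u$ is the symmetric difference of two traces. So there are at most $1+|S|\pi(D')^2$ distinct sets $E_u$.

The trace of $u$ on $S$ is determined by $E_u$ and the trace of $u$ on $S_1$. By induction $\pi(S_1)\le\mu|S|/(6\kappa)$, and this also holds if $S_1$ is empty. Lemma 6.2 now gives
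$$\pi(S)\le3\kappa\Bigl(\frac{\mu|S|}{6\kappa}+2|S|\,\pi(D')^2\Bigr)\le\mu|S|.\qquad\square$$

**Theorem 6.4.** *There are an interpretation and a constant $C'$ such that, for all $K\ge2$ and $v\geq1$, the interpretation defines the $K\times K$ grid in every $n$-vertex graph $G$ of VC-dimension at most $v$ with*
$$\mathrm{tw}(G)\ge\bigl(b(G)\,(K\log n)^v\bigr)^{C'}.$$

*Proof.* We may assume the bound of Lemma 6.3. Let $t:=b(G)+1$, and let $X$ induce a sub-graph of minimum degree $d(G)$. We show that $d(G)<t+12\mu t^2\ln n$. This is clear if $|X|<t$.

Otherwise apply Lemma 6.1 with $q=2\mu t$. There are at most $\max(1,|X|/(2t))$ traces on the resulting set $S$, so some $t$ vertices of $X$ have the same trace. Each differs from the first on at most $12\mu t\ln n$ vertices of $X$. They therefore have at least $d(G)-12\mu t^2\ln n$ common neighbours, and this number is less than $t$.

Since $\mu\le(\kappa\log n)^{O(v)}$, Theorem 5.3 applies when $C'$ is large enough. □

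**Theorem 6.5.** *For every $\varepsilon>0$ there are $\gamma>0$ and an interpretation which defines a grid of side $\lfloor2^{\gamma\sqrt{\log n}}\rfloor$ in every sufficiently large $n$-vertex graph of clique-width at least $n^\varepsilon$.*

*Proof.* Put $\eta:=\varepsilon/1000$, $\sigma:=n^\eta$ and $K:=\lfloor2^{\gamma\sqrt{\log n}}\rfloor$. For small $\gamma$ and large $n$, Lemma 6.3 allows us to assume that $\pi(S)\le\sigma|S|$ for all non-empty $S$. We define in $G$ a graph $H$ of small degeneracy and large tree-width.

*Construction.* We process pairs $(R,T)$ of vertex sets recursively, starting with $(V(G),V(G))$. If $|R|\le\sigma^2$ or $T=\emptyset$, we put all edges of $G$ between $R$ and $T$ into $H$ and stop.

Otherwise we choose $S\subseteq T$ with $|S|\le|R|/\sigma^2$ such that vertices with the same trace on $S$ differ on at most $6\sigma^2(|T|/|R|)\ln n$ vertices of $T$. If $|T|\le|R|/\sigma^2$ we take $S=T$, and otherwise we use Lemma 6.1.

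Let $R'\subseteq R$ contain one representative for each trace of $R$ on $S$, and let $r(u)$ be the representative of $u\in R$. Then $|R'|\le|R|/\sigma$. Let $T'$ be the set of $x\in T$ such that $u$ and $r(u)$ differ on $x$ for more than $6\sigma^3\ln n$ vertices $u\in R$. By double counting, $|T'|\le|T|/\sigma$.

Omitting loops, we put into $H$ the edges $u\,r(u)$ for $u\in R$, and the edges $ux$ for which $x\in T\setminus T'$ and $u\in R$ differs from $r(u)$ on $x$. We then process $(R',T\setminus T')$ and $(R,T')$.

Each step divides $|R||T|$ by at least $\sigma$. So the number $p$ of pairs processed is bounded in terms of $\varepsilon$, and $H$ is definable. Orient each edge $u\,r(u)$ away from $u$, and every other edge away from its end in $T$. All out-degrees are at most $p(6\sigma^3\ln n+1)$. Hence $d(H)=O(n^{4\eta})$.

*Tree-width of $H$.* Let $(X,Y)$ be a partition of $V(G)$ such that the edges of $H$ between $X$ and $Y$ have a vertex cover of size $w$. Let $\mathrm{rk}(R,T)$ be the rank over $\mathbb F_2$ of the adjacency matrix of $G$ with rows $R\cap X$ and columns $T\cap Y$. Where the recursion stops, $\mathrm{rk}(R,T)\le w$.

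At any other pair, consider the columns in $(T\setminus T')\cap Y$. The row of $u$ is the row of $r(u)$ plus a correction. The non-zero entries of the corrections are edges of $H$, so the corrections have rank at most $w$. At most $w$ distinct vertices $r(u)$ with $u\in R\cap X$ lie in $Y$, because $u\,r(u)$ is an edge of $H$. Thus
$$\mathrm{rk}(R,T)\le2w+\mathrm{rk}(R',T\setminus T')+\mathrm{rk}(R,T').$$
So the adjacency matrix between $X$ and $Y$ has rank at most $2pw$. A row is determined by its entries in a basis of the columns. Hence the vertices of $X$ have at most $\max(1,2pw\sigma)$ traces on $Y$.

Take an optimal tree-decomposition of $H$. Attach each vertex as a leaf to a node whose bag contains it, and make the tree binary by duplicating nodes. For the set $X$ of vertices attached below any node, one bag covers all edges of $H$ leaving $X$. By Theorem 2.2(5),
$$n^\varepsilon\le4p\sigma(\mathrm{tw}(H)+1).$$
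So $\mathrm{tw}(H)=\Omega(n^{999\eta})$. On the other hand $K\le n^\eta$, so $(C\,d(H)K^{10})^{70}=O(n^{980\eta})$. Theorem 5.3 applies to $H$. □

## 7 Putting it all together

For Conditions 1 and 2 of the main theorem, a *witness for $c$* is a graph $G\in\mathcal C$ violating the stated inequality. For Condition 3, a *witness* is a graph $G\in\mathcal C$ of clique-width at least $|G|^\varepsilon$.

**Definition 7.1.** Under Condition 1 or 2, $\mathcal C$ is *rich* if there is a constant $g$ such that, for every $c$ and all sufficiently large $k$, some witness for $c$ has tree-width between $k$ and $k^g$. Under Condition 3, $\mathcal C$ is *rich* if there is a constant $g$ such that, for all sufficiently large $N$, some witness has between $N$ and $N^g$ vertices.

**Lemma 7.2.** *Let $\mathcal C$ satisfy one of the three conditions. There is an interpretation $\Theta$ with the following property. For all $a\ge1$ and $\delta>0$ there are infinitely many $m$ such that $\Theta$ defines a grid of side at least $m^a$ in some $G\in\mathcal C$ with $\log|G|\le m^{\delta}$. If $\mathcal C$ is rich, this holds for all large $m$.*

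*Proof.* Suppose first that $\mathcal C$ is hereditary and has unbounded VC-dimension. For any $K$, take a set of $K^2$ vertices on which every subset is a trace. Identify it with the vertex set of the $K\times K$ grid, and choose for each grid edge a vertex having that edge as its trace. These vertices induce a graph in $\mathcal C$ of order at most $3K^2$ in which the grid edges are named. The lemma follows in this case.

Under Condition 1, or Condition 2 with bounded VC-dimension, apply Theorem 5.3 or Theorem 6.4, respectively. We obtain $\alpha>0$ such that, for all large $c$, a witness $G$ for $c$ of tree-width $k$ yields a grid of side at least $k^\alpha$. Moreover, $\log|G|\le k^{1/c}$ and $k\ge2^c$.

Put $m:=\lfloor k^{\alpha/a}\rfloor$. For large $c$ we have $\log|G|\le m^\delta$, and letting $c$ grow gives infinitely many $m$. If $\mathcal C$ is rich, fix a large $c\ge2ag/(\alpha\delta)$. For each large $m$, take a witness for $c$ whose tree-width lies between $k_0:=\lceil m^{a/\alpha}\rceil$ and $k_0^g$.

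Under Condition 3, use Theorem 6.5. A witness $G$ serves for $m:=\lceil(\log|G|)^{1/\delta}\rceil$ once it is large, since $2^{\gamma\sqrt{\log|G|}}$ exceeds every fixed power of $\log|G|$. If $\mathcal C$ is rich, take for each large $m$ a witness with between $N$ and $N^g$ vertices, where $N:=\lceil2^{m^{\delta/2}}\rceil$. □

*Proof of the main theorem.* Let $L$ be in the polynomial-time hierarchy and let $\delta>0$. Take $a$ and $\varphi_L$ from Lemma 2.4, and $\Theta$ from Lemma 7.2. Translating $\varphi_L$ along $\Theta$ gives one $\mathrm{MSO}_1$-sentence $\psi$, in which the parameters of $\Theta$ are vertex colours. If $\mathrm{MC}(\mathrm{MSO}_1,\mathcal C)$ is in XP, then $\psi$ can be evaluated on coloured graphs from $\mathcal C$ in time $|G|^e$, for a constant $e$.

Let $m$ and $G$ be given by Lemma 7.2 for $a$ and $\delta/2$. Colour $G$ with parameters defining the grid, and mark the top row and left column of the grid. For a word $w$ of length $m$, let $G_w$ be obtained by writing $w$ on the first $m$ vertices of the top row. Then $G_w\models\psi$ if, and only if, $w\in L$.

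Hard-wiring the coloured graph $G$ into the model-checking algorithm gives a circuit which decides $L$ on inputs of length $m$. Its size is $|G|^{O(e)}=2^{O(m^{\delta/2})}$, which is at most $2^{m^\delta}$ for large $m$. □
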